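\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Finite-Length Scaling for Polar Codes:\\ The Erasure Channel Polarizes Fastest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a binary-input memoryless output-symmetric channel, and suppose that a polar code of block-length $N$ and rate $R$ must meet a fixed block error probability $\Pe$ under successive cancellation decoding. As $R$ approaches the capacity $I(W)$, the required block-length grows polynomially in $1/(I(W)-R)$. The exponent is known to lie between $3.579$ and $4.63$. For the binary erasure channel (BEC) it is at most $3.639$, and its numerical estimate is $3.627$. Hassani, Alishahi and Urbanke conjectured that the parameter of the BEC is a lower bound for every channel.

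We prove this conjecture, with strict inequality. Our method is to follow two parameters of the sub-channels jointly. This reveals that the BEC is unstable: polarization drives every other channel away from it, and away from the BEC polarization is slower.

The results are the following. If $W$ is not a BEC, then every sufficiently long polar code satisfies $N\geq (I(W)-R)^{-3.65}$. This holds for the actual block error probability, for every $\Pe<1$, and for every choice of the information set. In the other direction, for every $W$ a block-length $N\leq\beta (I(W)-R)^{-4.5}$ suffices, where $\beta$ depends only on $\Pe$.
\end{abstract}

\section{Introduction}
Ar\i kan's polar codes \cite{Ari09} attain the capacity of every binary-input memoryless output-symmetric (BMS) channel under successive cancellation (SC) decoding. To measure how quickly they do so, one fixes the error probability and asks for the number $\mu$ such that a gap $I(W)-R$ requires a block-length of order $(I(W)-R)^{-\mu}$. This number is called the scaling exponent. Optimal codes have $\mu=2$ \cite{PPV}.

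For polar codes over the BEC, the computations of \cite{KMTU} suggest $\mu\approx3.627$. Hassani, Alishahi and Urbanke \cite{HAU} proved $3.579\leq\mu\leq6$ for all BMS channels, and finiteness of $\mu$ was shown independently in \cite{GX}. The upper bound was then lowered to $5.702$ by Goldin and Burshtein \cite{GB}, to $4.714$ by Mondelli, Hassani and Urbanke \cite{MHU}, and to $4.63$ by Wang, Lin, Vardy and Gabrys \cite{WLVG}. For the BEC, \cite{MHU} gives $\mu\leq3.639$.

Less is known on the other side. The value $3.579$ is the term $\mu_{10}$ of an increasing sequence of candidates $\mu_m$ in \cite{HAU}, where $\mu_{16}=3.614$ is also reported. Each candidate is a lower bound for the BEC, and it transfers to other channels if a certain polynomial is concave. Moreover, these bounds constrain the sum of the error probabilities of the sub-channels, and not the block error probability itself.

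In this paper we show that
\[
3.65\leq\mu\leq4.5\qquad\text{for every BMS channel other than a BEC.}
\]
Since $3.65>3.639$, the BEC polarizes strictly faster than any other BMS channel. As in the works above, these inequalities stand for bounds on the block-length, and the existence of a limiting exponent is not assumed. The precise statements are Theorems~\ref{thm:lower} and~\ref{thm:upper}. We first fix the notation.

\subsection{Preliminaries}
Let $W$ be a BMS channel with uniform input $X$ and output\footnote{As in \cite{HAU}, we take the output alphabet to be discrete. This plays a role only when we quote \eqref{eq:rhc}, which is also available for general alphabets \cite{LHV}. We write $\log$ for the logarithm in base $2$.} $Y$, and let
\[
S=\bigl(\Pr(X=0\mid Y)-\Pr(X=1\mid Y)\bigr)^2 .
\]
Then $W$ is equivalent to a binary symmetric channel (BSC) whose crossover probability $(1-\sqrt S)/2$ is random and known to the receiver \cite[Ch.~4]{RU}. The channel is a BEC if $S\in\{0,1\}$ almost surely. Otherwise we call it a \emph{non-erasure} channel. For $k\geq1$ put
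\[
m_k=\E[S^k],\qquad a_k=m_k-m_{k+1},\qquad m=m_1,\qquad M=1-m .
\]
The capacity, the entropy and the Bhattacharyya parameter of $W$ are
\[
I=\sum_{k\geq1}w_km_k,\qquad H=1-I,\qquad Z=\E\sqrt{1-S},
\]
where the weights $w_k=1/(2k(2k-1)\ln2)$ sum to $1$. We have $H\leq Z$. We abbreviate $u=HI$.

\subsection{Channel Transform and Polarization Process}
The polar transform turns two copies of $W$ into a worse channel $W^-$ and a better channel $W^+$, denoted by $W^0$ and $W^1$ in \cite{HAU}. Their parameters carry the same superscripts. If the two copies have $S$-values $s$ and $t$, then
\begin{equation}\label{eq:S}
S^-=st,\qquad S^+=\Bigl(\frac{\sqrt s\pm\sqrt t}{1\pm\sqrt{st}}\Bigr)^2\ \text{ with probability }\ \frac{1\pm\sqrt{st}}2 .
\end{equation}
Recall that $H^++H^-=2H$, $H^+\leq H$ and $Z^+=Z^2$. Since $m_k^-=m_k^2$, we obtain
\begin{equation}\label{eq:L}
I^-=I^2+L,\qquad H^+=H^2+L,\qquad\text{where}\quad L=\sum_{k\geq1}w_k(m_k-I)^2\in[0,u].
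\end{equation}
Thus the entropy moves by $\pm(u-L)$, and $L=0$ exactly for the BEC.

The polarization process starts at $W_0=W$, and $W_{n+1}$ equals $W_n^-$ or $W_n^+$ according to a fair coin. With $N=2^n$, the channel $W_n$ is uniformly distributed over the $N$ sub-channels $W_N^{(i)}$. We write $H_n$, $Z_n$, $u_n$ for its parameters.

\subsection{Polar Codes}
A polar code of length $N$ is specified by an information set $\mathcal I\subseteq\{1,\dots,N\}$, which we allow to be arbitrary. Its rate is $|\mathcal I|/N$. The SC decoder breaks ties by fair coins. Its block error probability is at most $\sum_{i\in\mathcal I}Z(W_N^{(i)})$ \cite{Ari09}. Let $R_N(W,\Pe)$ be the largest rate for which the block error probability is at most $\Pe$. In this notation, \cite[Theorem~2]{MHU} and its proof give
\begin{equation}\label{eq:MHU}
I(W)-R_N(W,\Pe)=O(N^{-1/3.639})\qquad\text{if $W$ is a BEC and }\Pe\in(0,1).
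\end{equation}

\section{Problem Formulation}
By \eqref{eq:L}, the BEC takes the longest single step among the channels of a given entropy. It does not follow that it is ahead after many steps. This is where the concavity condition of \cite{HAU} enters, and it leaves the following question from that paper open.
\begin{question}\label{Q1}
Is the scaling exponent of the BEC a lower bound for all BMS channels?
\end{question}
For the BEC, the union bound on the error probability is known to be accurate \cite{BT}. For other channels, strong correlations between decoding errors could conceivably permit higher rates than the union bound indicates.
\begin{question}\label{Q2}
Does slow polarization limit the rate when the actual block error probability is constrained?
\end{question}
Finally, the bound of \cite{MHU} follows $Z_n$ alone, and so it has to allow the least favorable channel with a given $Z$ at each step. The refinement in \cite{WLVG} adds a memory of the recent steps.
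\begin{question}\label{Q3}
Can the upper bound be improved by following a second parameter of the channel?
\end{question}
All three answers are affirmative. Section~\ref{sec:heur} describes the ideas informally, Section~\ref{sec:anal} contains the results, and Section~\ref{sec:concl} lists what remains open. The longer computations are in the appendices.

\section{Heuristic Picture}\label{sec:heur}
Nothing in this section is used in the proofs. Suppose that $W$ is close to ${\rm BEC}(z)$, in the sense that $S\in(0,1)$ has small probability. To first order, this probability is multiplied by $2z$ in $W^+$ and by $2(1-z)$ in $W^-$. Meanwhile $u$ is multiplied by $z(1+z)$ and by $(1-z)(2-z)$. Relative to $u$, the perturbation therefore grows in both branches, by the factors $2/(1+z)$ and $2/(2-z)$. Once it is large, so is $L$, and the entropy takes shorter steps. A repulsion from the BEC of this kind was exploited by Duursma et al.\ \cite{DGGLW} for a family of quaternary erasure channels, where it accelerates polarization.

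In our setting the process can also return to the vicinity of the BEC. For instance, if $W$ is a very reliable BSC, then $W^+$ is nearly a BEC. We therefore multiply a test function of the entropy, of the type used in \cite{HAU}, by a \emph{small} power of the distance from the BEC. Near the BEC this product gains from the repulsion. Far from the BEC it gains from the shorter step, and this gain pays for the returns.

For the upper bound, note that $Z$ is squared in one branch and $m$ in the other. These two laws are least useful when $Z+m-1$ is large. We will see that in this case each parameter falls well below its erasure value in the other branch. This suggests a power of $Zm$ as a test function. The use of separate parameters for the two ends of the unit interval has precedents, e.g., \cite{WD}.

\section{Analytical Approach: from Two-Parameter Test Functions to Scaling Laws}\label{sec:anal}
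We first quantify the repulsion from the BEC. We then bound the speed of polarization from both sides, and finally convert these bounds into statements about codes.

\subsection{Distance from the BEC Family}
Define
\[
G=G(W)=\E[\gamma(S)],\qquad \gamma(s)=\frac{s(1-s)}{1-\frac45s}.
\]
Then $G>0$ if and only if $W$ is a non-erasure channel.

\begin{lemma}\label{lem:basic}
For every BMS channel with $0<H<1$,
\begin{gather}
0\leq H-M=m-I\leq\tfrac58\sqrt L,\qquad G\leq2.6\sqrt L,\label{eq:CS}\\
I^-\leq mI,\qquad H^+\leq M,\qquad H^3\leq2MH^+,\qquad H^+\leq\frac{4H}{\log(1/H)} .\label{eq:four}
\end{gather}
\end{lemma}
\begin{proof}
Since $m_k\leq m$, we have $I\leq m$ and $I^-\leq mI$. If $\sum b_k=0$, the Cauchy--Schwarz inequality gives $(\sum b_km_k)^2\leq L\sum b_k^2/w_k$. For $m-I$ the last sum equals $2\ln2-1<(5/8)^2$. For $G=m_1-\frac15\sum_{k\geq2}(\frac45)^{k-2}m_k$ it equals
\[
\Bigl(2+\tfrac1{25}\sum_{i\geq0}(\tfrac{16}{25})^i(2i+4)(2i+3)\Bigr)\ln2=6.722\ldots<2.6^2 .
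\]
Next, $H^+\leq Z^+=Z^2\leq M$. We have $H=\sum w_k(1-m_k)$, $H^+=\sum w_k(1-m_k)^2$ and $1-m_k\leq kM$. Hence H\"older's inequality yields
\[
H^3\leq\Bigl(\sum w_k\sqrt{1-m_k}\Bigr)^2H^+\leq\Bigl(\sum w_k\sqrt k\Bigr)^2MH^+ .
\]
Summing four terms and bounding the rest by the integral from $9/2$ gives $\sum w_k\sqrt k<1.41$. Finally, let ${\rm BSC}(p)$, $p\leq\frac12$, have entropy $H$. By the extremes of information combining \cite[Theorem~4.141]{RU}, $H^+\leq H({\rm BSC}(p)^+)$, and this is at most $Z({\rm BSC}(p))^2\leq4p$. Also $H\geq p\log(1/p)\geq p\log(1/H)$.
\end{proof}

The next lemma, proved in Appendix~\ref{app:proofs}, is the rigorous form of the repulsion.
\begin{lemma}\label{lem:G}
For every $g\in[0,G]$,
\[
G^+\geq2Mg-\tfrac54g^2,\qquad G^-\geq2mg-\tfrac95g^2 .
\]
In particular, if $W$ is a non-erasure channel, then so are $W^+$ and $W^-$.
\end{lemma}

\subsection{Speed of Polarization for Non-Erasure Channels}
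Let $\varphi(v)=v^{3/4}-0.35v$ and $f(h)=\varphi(h(1-h))$. For a non-erasure channel define
\[
x=\min\{G/u,\ 0.52\},\qquad \Phi(W)=f(H)\,x^{\theta},\qquad\theta=\tfrac1{32}.
\]

\begin{theorem}\label{thm:Phi}
Let $\lambda=0.8271$. Every non-erasure channel satisfies $\Phi(W^+)+\Phi(W^-)\geq2\lambda\,\Phi(W)$.
\end{theorem}

To prepare the proof, put
\[
L_0=\frac{u^2}{25},\qquad h_0=H^2+L_0,\qquad F(\ell)=f(H^2+\ell)+f(I^2+\ell),\qquad \Omega(h)=\frac h{1-h},\qquad\rho^\pm=\frac{G^\pm}{x\,u^\pm}.
\]
We need two lemmas, both proved in Appendix~\ref{app:proofs}. The first concerns only the function $f$. The second limits how closely $W^+$ can return to the BEC.

\begin{lemma}\label{lem:f}
Let $H\in(0,1)$.
\begin{enumerate}
\item[(a)] $f(H)\geq\frac34u^{3/4}$, and $\varphi(tu)\geq\min\{t^{2/3},t^{3/4}\}\varphi(u)$ whenever $0<tu\leq\frac14$.
\item[(b)] For $|\nu|\leq\frac14$, the function $f\,\Omega^\nu$ is concave on $(0,1)$.
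\item[(c)] For $\tau\in[0,1]$, we have $F(\tau^2L_0)\geq2\lambda f(H)+(0.0217\tau^2-0.0214)u^{7/4}$.
\item[(d)] For $H\leq\frac1{14}$ and $\eps\in[0,1]$, we have $f((2-\eps)H)/f(H)\geq1+(1-\eps)(0.6817-1.4H-0.136H^{1/4})$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:return}
If $L\geq L_0$, then $\rho^+\geq H^+$ and $\rho^+\geq\bigl(\Omega(h_0)/\Omega(H^+)\bigr)^5$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}]
We have $x^\pm/x=\min\{\rho^\pm,0.52/x\}$, and we must show that
\[
Q:=f(H^+)(x^+/x)^\theta+f(H^-)(x^-/x)^\theta\geq1.6542\,f(H).
\]
By \eqref{eq:four}, $u^-\leq mI\cdot H(2-H)$. Lemma~\ref{lem:G} with $g=xu$, together with $m\geq I$, then gives
\begin{equation}\label{eq:rhominus}
\rho^-\geq\frac{2-1.8xH}{2-H}.
\end{equation}

\emph{Case I ($L\leq L_0$).} Write $L=\tau^2L_0$ with $\tau\in(0,1]$. By \eqref{eq:CS}, $x\leq0.52\tau$ and $M\geq H-\tau u/8$. Lemma~\ref{lem:G} gives $G^+\geq xuH(2-0.9\tau I)$. Since $u^+\leq H^2(1+\tau^2I^2/25)\,I(2-I)$, we get
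\[
\rho^+\geq\frac{2-0.9\tau I}{(1+\tau^2I^2/25)(2-I)}\geq\frac{2-\tau I}{2-I}.
\]
The right side is at most $2-\tau\leq1/\tau\leq0.52/x$, so it also bounds $x^+/x$ from below. By concavity of the logarithm,
\[
(x^+/x)^\theta\geq1+\theta(1-\tau)\ln\frac2{2-I}\geq1+\theta(1-\tau)\Bigl(\frac I2+\frac{I^2}8\Bigr).
\]
By \eqref{eq:rhominus}, the same bound holds for $x^-/x$ with $H$ in place of $I$.

Next, $L\leq L_0\leq0.01(1-H^2)$ gives $u^+/u\geq0.99H(1+H)\geq1.87H^{4/3}$. Hence $f(H^+)\geq1.5Hf(H)$ by Lemma~\ref{lem:f}(a). Symmetrically, $f(H^-)\geq1.5If(H)$. Therefore
\[
Q\geq F(L)+\tfrac{27}{16}\theta(1-\tau)uf(H)\geq2\lambda f(H)+\bigl(0.0217\tau^2+0.0395(1-\tau)-0.0214\bigr)u^{7/4},
\]
by parts (a) and (c) of Lemma~\ref{lem:f}. The quadratic in $\tau$ has negative discriminant, so it is positive.

\emph{Case II ($L\geq L_0$).} Now $H^+\in[h_0,H]$. We have $x^\pm/x\geq\min\{\rho^\pm,1\}$, and $\rho^-\geq1$ by \eqref{eq:rhominus}. Also $H^+\geq I\,\Omega(H^+)$. Lemma~\ref{lem:return} thus gives $Q\geq Q_j(H^+)f(H)$ for $j=1,2$, where
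\[
Q_1(h)=\frac{f(h)\bigl(\Omega(h_0)/\Omega(h)\bigr)^{5/32}+f(2H-h)}{f(H)},\qquad
Q_2(h)=\frac{f(h)\bigl(I\,\Omega(h)\bigr)^{1/32}+f(2H-h)}{f(H)} .
\]
Both functions are concave by Lemma~\ref{lem:f}(b), so on any interval it suffices to check the endpoints. By Lemma~\ref{lem:f}(c), $Q_1(h_0)\geq2\lambda$. We distinguish three ranges of $H$.

(i) Let $H\geq\frac1{14}$. Then $\Omega(h_0)/\Omega(H)\geq H/(1+H)\geq\frac1{15}$, and $Q_1(H)\geq1+15^{-5/32}>1.6549$.

(ii) Let $2^{-19}\leq H<\frac1{14}$. Put $s=\sqrt H<0.27$ and $h_1=sH\in[h_0,H]$. We use $Q_1$ on $[h_0,h_1]$ and $Q_2$ on $[h_1,H]$. At the right endpoint, $Q_2(H)=1+H^{1/32}>1.66$. At $h_1$ we have $\Omega(h_0)/\Omega(h_1)\geq1.03s(1-s^3)\geq s$ and $I\,\Omega(h_1)\geq s^5$. By Lemma~\ref{lem:f}(a), $f(h_1)\geq s^{3/4}f(H)$. So the first term of each $Q_j(h_1)$ is at least $s^{29/32}\geq1.13s$. With Lemma~\ref{lem:f}(d) and $1.4s(1-s)\leq0.276$, we obtain
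\[
Q_j(h_1)\geq1.6817+0.1723s-0.136\sqrt s\geq1.6817-\frac{0.136^2}{4\cdot0.1723}>1.6548 .
\]

(iii) Let $H<2^{-19}$, and put $\eps=H^+/H$. By \eqref{eq:four}, $\eps\leq\frac4{19}$ and $H\geq2^{-4/\eps}$. Using $\rho^+\geq\eps H$ and parts (a) and (d) of Lemma~\ref{lem:f},
\[
Q/f(H)\geq\eps^{25/32}\,2^{-1/(8\eps)}+1+0.6766(1-\eps).
\]
Here $\eps^{25/32}\geq1.4\eps$. By the tangent bound $e^{-v}\geq e^{-1.7}(2.7-v)$, the first term is at least $0.69\eps-0.0222$. Hence $Q/f(H)\geq1.6544$.
\end{proof}

\begin{corollary}\label{cor:un}
For every non-erasure channel $W$ there is $c>0$ such that $\E[H_n(1-H_n)]\geq c\,\lambda^n$ for all $n$.
\end{corollary}
\begin{proof}
Since $\Phi\leq\sqrt u$, Theorem~\ref{thm:Phi} gives $\E\sqrt{u_n}\geq\lambda^n\Phi(W)$. It remains to bound $\E\sqrt{u_n}$ by a multiple of $\E u_n$. We have $u^\pm\leq2u$. By \eqref{eq:four} and $m\leq I/w_1$, the smaller of the ratios $u^\pm/u$ tends to $0$ as $u\to0$, uniformly over all channels. Hence there is an absolute constant $C$ with
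\[
\tfrac12\bigl(\sqrt{u^+}+\sqrt{u^-}\bigr)\leq0.72\sqrt u+Cu .
\]
On the other hand, $\frac12(u^++u^-)=u-(u-L)^2\geq\frac34u$, so $\E u_j\leq(4/3)^{n-j}\E u_n$ for $j\leq n$. As $0.72<\frac34$,
\[
\E\sqrt{u_n}\leq0.72^n\sqrt{u_0}+C\sum_{j<n}0.72^{n-1-j}\,\E u_j\leq\bigl(u_0^{-1/2}+34C\bigr)\E u_n .\qedhere
\]
\end{proof}

\subsection{Speed of Polarization for General BMS Channels}
We now bound the speed from the other side. Let $U=Zm$, and for $U>0$ let $A=U^+/U$ and $B=U^-/U$. From $Z^+=Z^2$, $m^+\leq2m$, $Z^-\leq2Z$ and $m^-=m^2$ we get
\begin{equation}\label{eq:AB}
A\leq2Z,\qquad B\leq2m .
\end{equation}
The following lemma, proved in Appendix~\ref{app:proofs}, confines the pair $(A,B)$ to the region below a parabola.

\begin{lemma}\label{lem:parabola}
For every BMS channel with $U>0$, we have $A+B\leq1.6005+\frac1{10}(B-A)^2$.
\end{lemma}

\begin{theorem}\label{thm:U}
For every BMS channel $W$ and every $n$, we have $\E[U(W_n)^{0.7}]\leq0.8572^n$.
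\end{theorem}
\begin{proof}
If $U=0$ then $U^\pm=0$, so it suffices to show that $\frac12(A^{0.7}+B^{0.7})\leq0.8572$. Let $(A',B')=(A,B)/1.0005$ and $\xi=(B'-A')/2\in[-1,1]$. Since $|B-A|\leq2$, Lemma~\ref{lem:parabola} gives $A'+B'\leq1.6+0.4\xi^2$. Equivalently,
\[
A'\leq0.8(1-\xi)(1-\xi/4),\qquad B'\leq0.8(1+\xi)(1+\xi/4).
\]
By Lemma~\ref{lem:series} in Appendix~\ref{app:aux}, $\frac12(A^{0.7}+B^{0.7})\leq(0.8\cdot1.0005)^{0.7}\cdot1.00175<0.8572$.
\end{proof}

\subsection{Bounds on the Scaling Behavior of Polar Codes}
\subsubsection{Lower Bounds}
The next theorem answers Questions~\ref{Q1} and~\ref{Q2}.

\begin{theorem}\label{thm:lower}
Let $W$ be a BMS channel that is not a BEC, and let $\Pe\in(0,1)$. There is $N_0=N_0(W,\Pe)$ such that for all $N=2^n\geq N_0$,
\[
R_N(W,\Pe)\leq I(W)-N^{-1/3.65}.
\]
\end{theorem}

Call $\mu$ \emph{admissible} for $W$ if $\liminf_N N^{1/\mu}\bigl(I(W)-R_N(W,\Pe)\bigr)>0$ for every $\Pe\in(0,1)$. By \eqref{eq:MHU}, an exponent that is admissible for some BEC is at most $3.639$. Theorem~\ref{thm:lower} therefore yields the conjecture of \cite{HAU}.

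\begin{corollary}\label{cor:conj}
An exponent that is admissible for some BEC is admissible for every non-erasure channel. Consequently, among channels with capacity in $(0,1)$, the best lower bound on the scaling exponent that holds for all BMS channels equals the best one that holds for all BECs.
\end{corollary}

We make two remarks before the proof.

(i) The separation is polynomial. At equal block-lengths, the gap to capacity of a non-erasure channel exceeds that of any BEC by a factor of order at least $N^{1/3.639-1/3.65}$.

(ii) For a BEC with capacity in $(0,1)$, \cite[Sec.~IV-A]{HAU} shows without any concavity condition that $\E u_n\geq c\,2^{-n/\mu_m}$ for every $m$, with $c>0$ depending on $m$ and the channel. By Lemma~\ref{lem:converse} below and Corollary~\ref{cor:conj}, all the candidates $\mu_m$ are thus valid for all BMS channels with capacity in $(0,1)$, and for the actual error probability.

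The link between polarization and the rate is the following lemma.

\begin{lemma}\label{lem:converse}
Let $W$ be any BMS channel, let $\Pe\in(0,1)$, and put $\Lambda=\ln\frac1{1-\Pe}$. If the polar code with information set $\mathcal I$ has SC block error probability at most $\Pe$, then $\sum_{i\in\mathcal I}H(W_N^{(i)})\leq3\sqrt{N\Lambda}$. Consequently,
\[
I(W)-R_N(W,\Pe)\geq\E[H_n(1-H_n)]-6\sqrt{\Lambda/N}.
\]
\end{lemma}
\begin{proof}
We combine the smoothing method of Liu, van Handel and Verd\'u \cite{LHV} with the mixture predictor of universal prediction \cite{MF}. We use the reverse hypercontractive inequality of Mossel, Oleszkiewicz and Sen \cite{MOS}, with exponents $0$ and $t$. It states that for a product measure $P=\bigotimes_jP_j$, an event $\mathcal E$ and $t\in(0,1)$,
\begin{equation}\label{eq:rhc}
\E_{Y\sim P}\ln\Bigl[\bigotimes_j\bigl((1-t)\delta_{Y_j}+tP_j\bigr)(\mathcal E)\Bigr]\geq\frac1t\ln P(\mathcal E).
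\end{equation}

We may assume $\Lambda<N$, since otherwise the first claim is trivial. Put $t=\sqrt{\Lambda/N}$. Append the $j$-th tie-breaking coin to the $j$-th channel output. This changes no entropy, and the SC decisions become deterministic functions $\phi_i(y,v^{i-1})$ of the output and the preceding bits. For an encoder input $v\in\{0,1\}^N$ let
\[
\mathcal E_i(v)=\{y:\ \phi_j(y,v^{j-1})=v_j\text{ for all }j\in\mathcal I\text{ with }j\leq i\}.
\]
Decoding succeeds exactly on $\mathcal E_N(v)$. By the symmetry of $W$, the probability of this event given $v$ does not depend on $v$, frozen bits included. Hence it is at least $e^{-\Lambda}$ for all $v$.

Define the probability measure
\[
\Gamma_y=\bigotimes_{j=1}^N\frac{(1-t)\delta_{y_j}+tW(\cdot|0)+tW(\cdot|1)}{1+t}.
\]
Let $V$ be uniform on $\{0,1\}^N$, and let $Y$ be the resulting output. For $i\in\mathcal I$, the ratio $\Gamma_y(\mathcal E_i(v))/\Gamma_y(\mathcal E_{i-1}(v))$ is a probability distribution in $v_i$ that is determined by $(y,v^{i-1})$. Its expected logarithmic loss is therefore at least $H(V_i\mid Y,V^{i-1})=H(W_N^{(i)})$. The product of these ratios telescopes, so
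\[
\sum_{i\in\mathcal I}H(W_N^{(i)})\leq-\E\log\Gamma_Y(\mathcal E_N(V)).
\]
Given $V$, the output has a product law $P$, and $(1+t)^N\Gamma_y$ dominates the measure that appears in \eqref{eq:rhc}. The right side is thus at most $(Nt+\Lambda/t)/\ln2\leq3\sqrt{N\Lambda}$.

Finally, writing $H^{(i)}=H(W_N^{(i)})$, we have
\[
NI(W)-|\mathcal I|=\sum_{i\notin\mathcal I}(1-H^{(i)})-\sum_{i\in\mathcal I}H^{(i)}\geq\sum_{i=1}^NH^{(i)}(1-H^{(i)})-2\sum_{i\in\mathcal I}H^{(i)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemma~\ref{lem:converse} and Corollary~\ref{cor:un}, the gap to capacity is at least $c\lambda^n-6\sqrt\Lambda\,2^{-n/2}$. The claim follows because $\lambda=0.8271>2^{-1/3.65}=0.82703\ldots$
\end{proof}

\subsubsection{Universal Upper Bounds}
We turn to Question~\ref{Q3}.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. For every BMS channel $W$ and every $N=2^n$, there is a polar code of rate at least $I(W)-CN^{-1/4.5}$ with $\sum_{i\in\mathcal I}Z(W_N^{(i)})\leq2/N$. In particular, rate $R<I(W)$ and error probability $\Pe$ are achieved with
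\[
N\leq\frac{\beta}{(I(W)-R)^{4.5}},
\]
where $\beta$ depends only on $\Pe$.
\end{theorem}
\begin{proof}
We pass to a small power of the test function, as in \cite{MHU}. Let $\bar\lambda=0.8572$. Since $\bar\lambda<2^{-2/9}=0.85724\ldots$, we can fix $a\in(0,\frac12)$ with $4^a\bar\lambda<2^{-2/9}$. By \eqref{eq:AB}, $\max\{A,B\}\leq2$ and $\min\{A,B\}\leq2\sqrt U$. So $\frac12(A^a+B^a)\leq\bar\lambda$ when $U$ is small, and there is a constant $C_1$ such that for all channels
\[
\tfrac12\bigl((U^+)^a+(U^-)^a\bigr)\leq\bar\lambda U^a+C_1U^{0.7}.
\]
With Theorem~\ref{thm:U} this gives $\E[U(W_n)^a]\leq(1+2C_1n)\bar\lambda^n$. By Markov's inequality, $\Pr(U(W_n)\geq N^{-2})\leq C_2N^{-2/9}$.

Choose $\mathcal I=\{i:Z(W_N^{(i)})<2N^{-2}\}$. Every channel has $Z+m\geq1$. So a sub-channel outside $\mathcal I$ with $U<N^{-2}$ has $I\leq m<2N^{-2}$. Averaging the capacities of the sub-channels gives $I(W)\leq|\mathcal I|/N+2N^{-2}+C_2N^{-2/9}$.
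\end{proof}

\section{Conclusion}\label{sec:concl}
We have shown that erasure channels are the only BMS channels on which polar codes can have a scaling exponent below $3.65$, and that no BMS channel has an exponent above $4.5$. The lower bound holds for the actual error probability of the SC decoder, at any fixed level below $1$.

Several problems remain open. We have not proved that the scaling exponent exists as a limit. In particular, $3.627$ remains a numerical estimate of the parameter of the BEC, and Corollary~\ref{cor:conj} does not depend on its exact value. We do not expect $3.65$ or $4.5$ to be sharp, since the test functions were chosen so that every inequality can be checked by hand. Finally, the instability of the BEC suggests that all non-erasure channels may share one exponent. A proof would seem to require showing that the un-polarized sub-channels forget the initial channel.

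\appendices
\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:G}}
Write $g=\tau G$ with $\tau\in[0,1]$. We prove pointwise inequalities in $(s,t)$. The lemma follows by averaging them over two independent copies of $S$.

\emph{The channel $W^-$.} Let $\omega(s)=(1-s)/(1-0.8s)$, so that $\gamma(s)=s\omega(s)$. Direct substitution shows that $\omega(st)=\Psi(\omega(s),\omega(t))$, where
\[
\Psi(a,b)=1-\frac{(1-a)(1-b)}{1-0.8ab}=\frac{a+b-1.8ab}{1-0.8ab}.
\]
On $[0,1]^2$ the function $\Psi$ is nondecreasing in each variable. So $\Psi(a,b)\geq\Psi(\tau a,\tau b)\geq\tau(a+b)-1.8\tau^2ab$. Multiplying by $st$ gives
\[
\gamma(st)\geq\tau\bigl(t\gamma(s)+s\gamma(t)\bigr)-1.8\tau^2\gamma(s)\gamma(t).
\]

\emph{The channel $W^+$.} Let $k(s,t)$ be the mean of $\gamma(S^+)$ under \eqref{eq:S}. We claim that
\begin{equation}\label{eq:kernel}
k(s,t)\geq\tau\bigl((1-t)\gamma(s)+(1-s)\gamma(t)\bigr)-\tfrac54\tau^2\gamma(s)\gamma(t).
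\end{equation}
Both sides vanish if $s=1$ or $t=1$, so assume $D:=(1-s)(1-t)>0$. Put $y=\frac{s}{5(1-s)}$, $y'=\frac{t}{5(1-t)}$, $p=y+y'$ and $q=yy'$. Then
\[
\hat k:=\frac{5k}{D}=\frac52\sum_\pm\frac{(\sqrt s\pm\sqrt t)^2}{(1\pm\sqrt{st})\bigl(D+\frac15(\sqrt s\pm\sqrt t)^2\bigr)}=\Xi\,k_0,
\]
where
\[
\Xi=\frac{1+25q/(1+5p)}{1+16q/(1+p)^2},\qquad k_0=\frac{p+p^2-4q}{(1+p)^2}.
\]
We have $\Xi\geq1$, because $25(1+p)^2-16(1+5p)=(5p-3)^2$. Since $4q\leq p^2$, for $p>0$ we also have $\Xi\geq\frac15+\frac{5q}{1+5p}\geq q/p$.

Now let $v=y/(1+y)$ and $v'=y'/(1+y')$, so that $\gamma(s)=5(1-s)v$ and $\gamma(t)=5(1-t)v'$. Put $r=\sqrt{vv'}$ and $e=v+v'-2r\in[0,(1-r)^2]$. In these variables,
\[
k_0=\frac{2r(1-r)}{(1+r)^2}+e\,\frac{1+3r^2}{(1-r^2)^2},\qquad\frac qp=\frac{r^2}{2r(1-r)+e},
\]
and \eqref{eq:kernel} reads $\hat k\geq\tau e+2\tau r-\frac{25}4(\tau r)^2$. The function $2r-\frac{25}4r^2$ increases up to $r=\frac4{25}$, where it attains its maximum $\frac4{25}$. The following three estimates therefore suffice.

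If $r\leq\frac4{25}$, then $k_0\geq e+2r-6r^2$, because $(1-3r)(1+r)^2\leq1-r$. If $\frac4{25}\leq r\leq\frac23$, then $k_0\geq e+\frac4{25}$, because $(9r-1)(3r-2)\leq0$. If $r\geq\frac23$, then
\[
\hat k\geq\frac qp\,k_0=\frac{r^2}{(1+r)^2}\Bigl(1+\frac{2r(1+r)\,e}{(1-r)^2\bigl(2r(1-r)+e\bigr)}\Bigr)\geq\frac4{25}(1+20e)\geq e+\frac4{25}.
\]
This proves \eqref{eq:kernel}.\qed

\subsection{Proof of Lemma~\ref{lem:f}}
Let $\eta=0.35u^{1/4}\leq\frac14$, so that $f(H)=(1-\eta)u^{3/4}$.

(a) The logarithmic derivative $e=u\varphi'(u)/\varphi(u)=(\frac34-\eta)/(1-\eta)$ lies in $[\frac23,\frac34]$ for all $u\leq\frac14$. Both claims follow.

(b) With derivatives taken in $H$, we have
\begin{equation}\label{eq:f2}
-f''=\tfrac3{16}u^{-5/4}+\tfrac34u^{-1/4}-0.7\geq\bigl(\tfrac3{16}+\tfrac u4\bigr)u^{-5/4}.
\end{equation}
Hence
\[
\frac{u^2(f\Omega^\nu)''}{f\Omega^\nu}=\frac{u^2f''}f+\nu^2+(2e-1)(1-2H)\nu\leq-\frac3{16}+\nu^2+\frac{|\nu|}2\leq0 .
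\]

(c) The proof has two steps.

\emph{Step 1: $F(\tau^2L_0)-F(0)\geq0.0217\tau^2u^{7/4}$.} For $p>0$, the function $u^{-p}$ is a power series in $(1-2H)^2$ with positive coefficients. So \eqref{eq:f2} implies $f^{(6)}\leq0$ on $(0,1)$. It also gives
\[
-f^{(4)}=\bigl(\tfrac{135}{256}-\tfrac{45}{32}u-\tfrac9{16}u^2\bigr)u^{-13/4}\geq(0.527-1.547u)\,u^{-13/4}.
\]
Let $\ell=\tau^2L_0$ and $\delta=u-\ell\geq0.99u$. Then $F(\ell)=f(H-\delta)+f(H+\delta)$. Since $f^{(6)}\leq0$, this expression minus $f''(H)\delta^2+f^{(4)}(H)\delta^4/12$ is nonincreasing in $\delta\in[0,u]$. Therefore
\[
F(\ell)-F(0)\geq(u^2-\delta^2)\Bigl(-f''(H)-\frac{u^2+\delta^2}{12}f^{(4)}(H)\Bigr)\geq1.99\,u\ell\cdot0.273\,u^{-5/4}\geq0.0217\tau^2u^{7/4}.
\]

\emph{Step 2: $F(0)+0.0214u^{7/4}\geq2\lambda f(H)$.} After division by $2u^{3/4}$, the claim becomes
\[
E(u):=r(u)-\lambda-0.35u^{1/4}(1-\lambda-u)+0.0107u\geq0,\qquad r(u)=\frac{(H(1+H))^{3/4}+(I(1+I))^{3/4}}2 .
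\]
With $\xi=1-2H$ we have $H(1+H)=\frac34(1-\xi)(1-\xi/3)$ and $\xi^2=1-4u$. So $r$ is a concave function of $u$ by Lemma~\ref{lem:series}. It follows that $E''(u)\leq\kappa(u):=(0.01135+0.1094u)u^{-7/4}$, and $\kappa$ is decreasing. On an interval $[a,b]$ we therefore have
\[
E\geq\min\{E(a),E(b)\}-\kappa(a)(b-a)^2/8 .
\]
Table~\ref{tab:E} shows that this is positive between consecutive nodes. For $u$ below the first node, concavity gives $r\geq2^{-1/4}$, and so $E\geq0.0137-0.35\cdot0.2114\cdot0.1729>0$.

\begin{table}[ht]
\centering
\caption{Nodes $u=H(1-H)$ for Step 2. The last row refers to the interval $[a,b]$ from that node to the next.}\label{tab:E}
\begin{tabular}{c|ccccccccc}
$H$&0.002&0.007&0.02&0.05&0.1&0.15&0.2&0.3&0.5\\\hline
$r$&.843741&.846445&.849021&.848781&.843185&.835955&.828713&.816435&.805927\\
$10^5E\geq$&401&264&205&169&115&72&46&37&58\\
$10^5\kappa(a)(b-a)^2/8\leq$&189&145&128&78&26&13&23&11&--
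\end{tabular}
\end{table}

(d) By concavity, $f((2-\eps)H)\geq\eps f(H)+(1-\eps)f(2H)$. With $t=2(1-2H)/(1-H)\in[1,2]$,
\[
\frac{f(2H)}{f(H)}=t^{3/4}-(t-t^{3/4})\frac\eta{1-\eta}.
\]
The function $t^{3/4}$ is concave in $H$, and its chord on $[0,\frac1{14}]$ gives $t^{3/4}\geq1.6817-1.4H$. Also $t-t^{3/4}\leq0.31821$ and $\eta\leq0.35H^{1/4}\leq0.181$. So the subtracted term is at most $0.136H^{1/4}$.\qed

\subsection{Proof of Lemma~\ref{lem:return}}
Let $b=M/H\leq1$. For $\tau\in[0,1]$, Lemma~\ref{lem:G} with $g=\tau xu$ and $x\leq0.52$ gives
\begin{equation}\label{eq:rhoplus}
\rho^+\geq(2\tau b-0.65\tau^2I)\,\frac{H^2I}{H^+(1-H^+)} .
\end{equation}
Take $\tau=b$ and use $1-H^+\leq I(2-I)$. This gives $\rho^+\geq M^2/H^+$, which is at least $H^+$ by \eqref{eq:four}.

For the second claim let $y=\sqrt L/H\geq I/5$, and put
\[
X=\frac{H^+}{h_0}=\frac{1+y^2}{1+I^2/25}\geq1,\qquad Y=\frac{1-h_0}{1-H^+}\geq1 .
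\]
We must show that $\rho^+\geq(XY)^{-5}$. By \eqref{eq:rhoplus} it suffices to find $\tau\in[0,1]$ with
\begin{equation}\label{eq:goal}
(2\tau b-0.65\tau^2I)\,X^4Y^6\geq(1+I^2/25)(2-I).
\end{equation}

Suppose that $y\geq0.9$. By \eqref{eq:four}, $b\geq b_*:=1/(2(1+y^2))$. With $\tau=1.5b_*$, the first factor in \eqref{eq:goal} is at least $1.5b_*^2(2-I)$. So \eqref{eq:goal} follows from $\frac38(1+y^2)^2\geq1.228>1.04^5$.

Suppose that $y\leq0.9$. Take $\tau=1$, and put $d=y-I/5$ and $v=1.25d/(2-0.9I)\in[0,0.8]$. By \eqref{eq:CS}, $b\geq1-\frac58y$. So the first factor in \eqref{eq:goal} is at least $(2-0.9I)(1-v)$. Since $2-0.9I\geq(1+I^2/25)(2-I)$, it remains to show that $(1-v)X^4Y^6\geq1$.

From $y^2-I^2/25=0.4Id+d^2$ and $1-H^+\leq2I$ we get $X\geq1+0.38Id+0.96d^2$ and $Y\geq1+0.2H^2d$. Thus
\[
XY^{3/2}\geq1+(0.38I+0.3H^2)d+0.96d^2\geq1+v/4+0.74v^2 .
\]
For the last step, note that $0.38I+0.3H^2\geq0.259$ and $d\geq1.02v$ if $I\leq0.8$, while $0.38I\geq0.304$ and $d\geq0.88v$ if $I\geq0.8$. Consequently, for $v\leq0.8$,
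\[
(1-v)X^4Y^6\geq(1-v)(1+v+3.3v^2+2.2v^3)=1+v^2(2.3-1.1v-2.2v^2)\geq1 .
\]
This proves \eqref{eq:goal}.\qed

\subsection{Proof of Lemma~\ref{lem:parabola}}
Let $\Delta=Z+m-1$, and define $J$ and $K$ by
\[
Z^-=2Z-Z^2-J,\qquad m^+=2m-m^2-K .
\]
With $z=\sqrt{1-S}$ we have $\Delta=\E[z(1-z)]\geq0$. By \eqref{eq:S}, $1-m^+$ is the mean of $(1-s)(1-t)/(1-st)$, so $K=\sum_{k\geq1}a_k^2$.

\emph{Step 1: lower bounds on $J$ and $K$.} We claim that for some $y\in[\Delta/Z,1)$,
\begin{gather}
J\geq\frac{\Delta^2}{1-y^2},\qquad K\geq3\Delta^2(1-y)^2,\label{eq:JK1}\\
2\Delta\leq\sqrt{1.5K}+\sqrt{1.1(J-\Delta^2)},\label{eq:JK2}\\
K\geq4.99\,(\Delta-m/6)_+^2 .\label{eq:JK3}
\end{gather}
If $\Delta=0$, then $W$ is a BEC and $J=K=0$, so assume $\Delta>0$.

Let $y=\E[z(1-z)^2]/\Delta$. By the Cauchy--Schwarz inequality, $y\geq\Delta/Z$. Let $z'$ be an independent copy of $z$, and put $q=z+z'-zz'$ and $q'=\sqrt{z^2+z'^2-z^2z'^2}$. Then $J=\E[q-q']$ and $q^2-q'^2=2zz'(1-z)(1-z')$. Hence, by Jensen's inequality,
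\[
J\geq\E\,\frac{zz'(1-z)(1-z')}{1-(1-z)(1-z')}=\sum_{i\geq0}\bigl(\E[z(1-z)^{i+1}]\bigr)^2\geq\sum_{i\geq0}\Delta^2y^{2i}.
\]
Moreover,
\[
\sqrt{4K/3}\geq\sum_{k\geq1}2^{1-k}a_k=\E\,\frac{2z^2(1-z^2)}{1+z^2}\geq2\E[z^2(1-z)]=2\Delta(1-y).
\]
This proves \eqref{eq:JK1}.

For \eqref{eq:JK2}, write $\sqrt{1-s}=1-\sum_{k\geq1}c_ks^k$. The $c_k$ are positive, they sum to $1$, and $c_1=\frac12$. Under these weights the sequence $m_k$ has mean $1-Z=m-\Delta$ and variance $J$. Putting $d_k=m_k-m+2\Delta$, we get
\[
\sum_{k\geq2}c_kd_k=0,\qquad\sum_{k\geq2}c_kd_k^2=J-\Delta^2 .
\]
We have $d_1=2\Delta$, $8c_2=1$ and $8(c_k-c_{k+1})=12c_k/(k+1)$. Summation by parts therefore gives
\[
2\Delta=\sum_{k\geq1}8c_{k+1}a_k+\sum_{k\geq2}c_k\Bigl(\frac{12}{k+1}-2\Bigr)d_k .
\]
Now apply the Cauchy--Schwarz inequality to each sum. The identities $\sum_{k\geq1}c_k^2=\frac4\pi-1$ and $\sum_{k\geq1}\frac{c_k}{(k+1)^2}=\int_0^1(1-\sqrt{1-s})\ln\frac1s\,ds=\frac43\ln2-\frac79$ give
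\[
\sum_{k\geq1}(8c_{k+1})^2=\frac{256}\pi-80<1.5,\qquad\sum_{k\geq2}c_k\Bigl(\frac{12}{k+1}-2\Bigr)^2=192\ln2-132<1.1 .
\]

For \eqref{eq:JK3}, let $\zeta_k=\binom{2k}k4^{-k}$. Then $\Delta=\sum_{k\geq1}\zeta_ka_k$ and $\sum_{k\geq1}a_k\leq m$. So $\Delta-m/6\leq\sum_{k\geq1}(\zeta_k-\frac16)_+a_k$. Only the terms with $k\leq11$ contribute, and $\sum_{k=1}^{11}(\zeta_k-\frac16)^2=0.2001\ldots<1/4.99$. The Cauchy--Schwarz inequality gives \eqref{eq:JK3}.

\emph{Step 2: reduction to a quadratic inequality.} Write $Z=(1+\Delta)t$ and $m=(1+\Delta)\bar t$, where $\bar t=1-t$ and $0<t<1$. Put $\xi=1-2t$, $\omega=t\bar t$ and $\chi=\Delta/\omega$. Then
\[
A=Z(2-m)-Kt/\bar t,\qquad B=m(2-Z)-J\bar t/t .
\]
Since $\frac1{10}(B-A)^2\geq0.4\xi(B-A)-0.4\xi^2$, it suffices to prove the lemma with this tangent in place of the square. After substitution and division by $\omega$, the claim becomes
\begin{equation}\label{eq:T}
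T:=2\sigma\chi-2\omega^2\chi^2-\frac{PJ+\bar PK}{\omega^2}\leq0.4+\frac{0.0005}\omega,
\end{equation}
where
\[
P=\bar t^2(0.6+0.8t),\qquad\bar P=t^2(0.6+0.8\bar t),\qquad\sigma=P+\bar P=0.6-0.4\omega .
\]

\emph{Step 3: verification of \eqref{eq:T}.} We use one bound from Step 1 in each of three ranges.

(i) Let $t\leq\frac14$. Put $D=\frac89P-\frac32\bar P\geq0$. Taking tangents at $y=\frac12$ in \eqref{eq:JK1} gives
\[
PJ+\bar PK\geq\bigl(\tfrac43P+\tfrac34\bar P\bigr)\Delta^2+D\,\Delta^2(2y-1).
\]
Moreover, $\Delta^2(2y-1)\geq\Delta^2(2\Delta/Z-1)\geq\Delta(\Delta-Z/2)$. Hence $T\leq\alpha\chi-\alpha'\chi^2$, where
\begin{align*}
\alpha&=2\sigma+\frac D{2\bar t}\leq1.467-0.71t-0.6t^2,\\
\alpha'&=2\omega^2+\tfrac43P+\tfrac34\bar P+D\bigl(1-\tfrac t2\bigr)\geq1.333-1.156t-1.095t^2-0.128t^3+t^4\geq0.97 .
\end{align*}
Expanding, we find on $[0,\frac14]$ that
\[
1.6\alpha'-\alpha^2\geq-0.0193+t\,(0.2335-0.4957t-1.0568t^2+1.24t^3)\geq-0.0193+0.06t .
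\]
Since $\omega\leq t$, it follows that $4\alpha'(0.4+0.0005/\omega)-\alpha^2\geq-0.0193+0.06t+0.00194/t>0$. As $T\leq\alpha^2/(4\alpha')$, this proves \eqref{eq:T}.

(ii) Let $\frac14\leq t\leq0.6$, that is, $\xi\in[-0.2,0.5]$. By \eqref{eq:JK2} and the Cauchy--Schwarz inequality, $T\leq2\sigma\chi-C\chi^2\leq\sigma^2/C$, where
\[
C=2\omega^2+P+\frac{4P\bar P}{1.5P+1.1\bar P}.
\]
We show that $C\geq2.5\sigma^2$. We have $\omega=(1-\xi^2)/4$, $\sigma=0.5+0.1\xi^2$, $P=0.25+0.4\xi+0.05\xi^2-0.1\xi^3$, and
\[
\frac{P\bar P}{1.5P+1.1\bar P}=\omega^2\,\frac{1-0.16\xi^2}{0.65+0.16\xi+0.13\xi^2-0.04\xi^3}.
\]
For $\xi\in[0,0.5]$ the last fraction is at least $1.26$, so
\[
C-2.5\sigma^2\geq0.065+0.4\xi-1.08\xi^2-0.1\xi^3+0.415\xi^4 .
\]
This polynomial is concave on $[0,0.5]$ and positive at both endpoints. For $\xi\in[-0.2,0]$ the fraction is at least $1.52$, so $C-2.5\sigma^2\geq0.13+0.4\xi-1.21\xi^2>0$.

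(iii) Let $t\geq0.6$. By $J\geq\Delta^2$ and \eqref{eq:JK3}, we have $T\leq2\sigma\chi-\nu\chi^2-\kappa(\chi-\chi_0)_+^2$, where
\[
\nu=P+2\omega^2,\qquad\kappa=4.99\,\bar P\,\frac{(5+t)^2}{36},\qquad\chi_0=\frac1{t(5+t)} .
\]
Using $\chi^2\geq\chi-\frac14$, we obtain
\begin{equation}\label{eq:iii}
T\leq(2\sigma-\nu)\chi_0+\frac\nu4+\frac{(2\sigma-\nu)^2}{4\kappa}.
\end{equation}
On $[0.6,1]$ the functions $\sigma$ and $\kappa$ increase, while $\nu$ and $\chi_0$ decrease. For $t\in[t_1,t_2]$ we may therefore replace $\sigma,\nu$ by their values at $t_2$, and $\kappa,\chi_0$ by their values at $t_1$, before deriving \eqref{eq:iii}. Table~\ref{tab:T} then shows that $T<0.4$.\qed

\begin{table}[ht]
\centering
\caption{The bound \eqref{eq:iii} on four intervals.}\label{tab:T}
\begin{tabular}{c|cccc|c}
$[t_1,t_2]$&$\sigma(t_2)$&$\nu(t_2)$&$\kappa(t_1)$&$\chi_0(t_1)$&$T\leq$\\\hline
$[0.60,0.65]$&0.5090&0.2407&1.4397&0.2976&0.397\\
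$[0.65,0.72]$&0.5194&0.1735&1.6451&0.2723&0.393\\
$[0.72,0.83]$&0.5436&0.0763&1.9372&0.2428&0.397\\
$[0.83,1]$&0.6&0&2.3887&0.2067&0.399
\end{tabular}
\end{table}

\section{An Auxiliary Lemma}\label{app:aux}
\begin{lemma}\label{lem:series}
Let $(a,q)$ be $(\frac34,\frac13)$ or $(\frac7{10},\frac14)$, and let $\psi(\xi)=((1-\xi)(1-q\xi))^a$. Then $\frac12(\psi(\xi)+\psi(-\xi))$ is a concave function of $\xi^2\in[0,1]$. For the second pair it is at most $1.00175$.
\end{lemma}
\begin{proof}
The Taylor coefficients of $\psi$ satisfy $e_0=1$, $e_1=-a(1+q)$ and
\[
(n+1)e_{n+1}=(1+q)(n-a)e_n-q(n-1-2a)e_{n-1}.
\]
For the first pair, $e_3=-\frac1{108}$ and $e_4=-\frac1{96}$. For the second, $e_2=0.0109375$, $e_3=-0.02324\ldots$ and $e_4=-0.01711\ldots$ Suppose that $n\geq4$ and $e_n\leq\frac12e_{n-1}<0$, which holds for $n=4$. Then
\[
(n+1)e_{n+1}\leq\bigl((1-q)n-a+3qa+2q\bigr)e_n\leq\tfrac12(n+1)e_n .
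\]
By induction, $e_n<0$ for all $n\geq3$, which proves the concavity. For the second pair, the function is at most $1+e_2\xi^2+e_4\xi^4\leq1+e_2^2/(4|e_4|)<1.00175$.
\end{proof}

\end{document}
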